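\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.\ }}{\hfill $\square$\vspace{2mm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\pk}{\mathcal{P}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\da}{\downarrow}
\newcommand{\D}{{\rm d}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\baselineskip=13pt

\title{Mean density of inhomogeneous rectifiable random\\ closed sets as a pointwise limit}
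\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean density $\lambda_\Theta$ of an $n$-dimensional random closed set $\Theta$ in $\R^d$ is, by a theorem of Ambrosio, Capasso and Villa, the weak limit of the normalized probabilities that $\Theta$ hits a small ball. They asked whether the convergence holds almost everywhere. This has been proved for Boolean and other germ-grain models with regular moment densities. We prove it for every random closed set covered by their theorem. More generally, we show that near almost every point the rescaled law of $\Theta$ converges to a translation invariant measure on $n$-flats. The first moment condition involved cannot be weakened to any sublinear moment, even for Boolean models. We also characterize the typical grains for which the formula holds with every bounded intensity, obtain Matheron's specific area without any model assumption, and give an estimator of the mean density that is consistent under rectifiability alone.
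\end{abstract}

AMS Classification 2020: 60D05; 28A75; 28A15; 60G55; 62G07

\section{Introduction}

Fibres, cracks and interfaces are modelled by random closed sets $\Theta$ in $\R^d$ of integer dimension $n<d$. The basic first order characteristic of such a set is its \emph{mean density} $\lambda_\Theta$, the density of the measure
$$\E[\mu_\Theta](B):=\E[\h^n(\Theta\cap B)],\qquad B\subset\R^d\mbox{ Borel},$$
where $\h^n$ is the $n$-dimensional Hausdorff measure. It is much easier to observe whether $\Theta$ meets a ball than to measure the intersection. One would therefore like to know that
\begin{equation}\label{point}
\lambda_\Theta(x)=\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}\qquad\mbox{for $\h^d$-a.e. }x\in\R^d,
\end{equation}
where $\Theta_{\oplus r}$ is the closed $r$-neighborhood of $\Theta$ and $b_j$ is the volume of the unit ball of $\R^j$.

Ambrosio, Capasso and Villa \cite{AKV} proved an integrated form of \eqref{point} under a lower density condition (Theorem~\ref{AKVthm} below), and left \eqref{point} itself open \cite[Remark~8]{AKV}. Villa proved it for inhomogeneous Boolean models whose intensity is locally bounded and continuous outside an $\h^n$-negligible set (\cite[Theorem~9]{V07} and its proof; see also \cite{V10}), and conjectured that it extends to other unions of random sets. The most general result known to us is \cite[Theorem~7]{V14}. It concerns germ-grain models in which both the intensity measure and the second factorial moment measure have densities with regularity of the same kind. The statistical theory of \cite{CCV,CMV} builds on these results. Related formulas are available for convex grains \cite{HL} and for flat processes with continuous intensity \cite{Sch}.

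Our aim is to prove \eqref{point} under the hypotheses of \cite{AKV} alone. The main result, Theorem~\ref{main}, needs no germ-grain structure, no continuity or boundedness of any density, and no second order information. It also identifies the limit of the whole rescaled law of $\Theta$ near $x$, and it shows that the lower bound in \eqref{point} holds under rectifiability alone. The proofs in \cite{V07,V14} compute a weighted Minkowski content for each grain, and this is where continuity of the intensity is used. We instead write local functionals of $\Theta$ as integrals of random kernels, which converge because $\Theta$ has tangent planes, and we differentiate these integrals.

Section~\ref{prelim} collects notation and known results. Section~\ref{secdiff} contains the differentiation theorem on which the paper rests. In Section~\ref{secmain} we prove the main result and apply it to germ-grain models (Corollary~\ref{corgg}), to Boolean models, for which we find a necessary and sufficient condition (Corollary~\ref{corbool}), and to the specific area (Corollary~\ref{corarea}). That section ends with a counterexample showing that the moment condition is sharp and that the integrated formula does not imply the pointwise one (Proposition~\ref{sharp}). Estimators are discussed in Section~\ref{secest}.

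\section{Basic notation and preliminaries}\label{prelim}

We fix integers $1\le n\le d-1$ and put $k:=d-n$. The probability space $(\Omega,\mathfrak F,\pr)$ is taken complete. We write $B_r(x)$ for the closed ball, $B_r:=B_r(0)$, and $G(d,n)$ for the Grassmannian. The expression ``a.e.~$x$'' refers to $\h^d$. A \emph{convex body} is a compact convex set with nonempty interior, and $K|L^\perp$ is the orthogonal projection of $K$ on $L^\perp$.

Let $\F$ be the compact metrizable space of closed subsets of $\R^d$ with the hit-or-miss topology \cite{Mat,SW}. Let $\M$ be the Polish space of Radon measures on $\R^d$ with the vague topology. For $S\in\F$ and $\nu\in\M$ we set
$$\mu_S:=\h^n(S\cap\cdot\,),\qquad S^{x,r}:=\frac{S-x}{r},\qquad \nu^{x,r}(A):=\frac{\nu(x+rA)}{r^n}.$$
If $\nu_j\to\nu$ in $\M$ and $g\in C_c(\R^d)$, then $g*\nu_j\to g*\nu$ locally uniformly, by equicontinuity.

We denote by $D\nu$ the density of the absolutely continuous part of $\nu$ with respect to $\h^d$, and extend $D$ by linearity to differences of Radon measures. By the Lebesgue differentiation theorem, for a.e.~$x$ and all $g\in C_c(\R^d)$,
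\begin{equation}\label{leb}
\lim_{r\da0}\frac{\nu(B_r(x))}{b_dr^d}=D\nu(x),\qquad
\lim_{r\da0}\frac1{r^d}\int g\Big(\frac{x-y}r\Big)\nu(\D y)=D\nu(x)\int g(z)\,\D z .
\end{equation}
Let $\theta_*(\nu,y):=\liminf_{r\da0}r^{-n}\nu(B_r(y))$, and let $\pk^n$ be the $n$-dimensional packing measure. For $A$ Borel and $0<t<\infty$ one has \cite[Proposition~2.2]{F97}
\begin{align}
\theta_*(\nu,\cdot)\le t\mbox{ on }A\quad&\Longrightarrow\quad 2^n\nu(A)\le t\,\pk^n(A),\label{pack1}\\
\theta_*(\nu,\cdot)\ge t\mbox{ on }A\quad&\Longrightarrow\quad 2^n\nu(A)\ge t\,\pk^n(A).\label{pack2}
\end{align}
A set $S\in\F$ is \emph{countably $\h^n$-rectifiable} if $\h^n$-almost all of it is covered by countably many $n$-dimensional Lipschitz graphs. If moreover $\mu_S\in\M$, then for $\mu_S$-a.e.~$y$ there is a tangent space $T_y\in G(d,n)$ such that \cite[Theorem~2.83]{AFP}
\begin{equation}\label{tan}
(\mu_S)^{y,r}\to\mu_{T_y}\quad\mbox{in $\M$ as }r\da0 .
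\end{equation}

\begin{definition}[Rectifiable random set and mean density]
A \emph{rectifiable random set} is a random closed set $\Theta$ which is almost surely countably $\h^n$-rectifiable and for which $\E[\mu_\Theta]$ is a Radon measure. Its \emph{mean density} is $\lambda_\Theta:=D\E[\mu_\Theta]$. It is \emph{absolutely continuous in mean} if $\E[\mu_\Theta]\ll\h^d$.
\end{definition}

For the measurability of $\mu_\Theta$ see \cite{Z}. By \eqref{tan}, the tangent space $T_y$ of $\Theta$ is jointly measurable in $(\omega,y)$. If $h(\omega,y)$ is bounded and measurable, we put
$$\lambda_\Theta[h]:=D\E[h\mu_\Theta],\qquad\mbox{where }\E[h\mu_\Theta](A):=\E\int_Ah\,\D\mu_\Theta .$$
The \emph{rose of directions} is the probability kernel $\rho$ from $\R^d$ to $G(d,n)$ given by the disintegration
$\E[\mu_\Theta(\{y\in A:T_y\in C\})]=\int_A\rho_x(C)\,\E[\mu_\Theta](\D x)$.
For bounded Borel $g$ it satisfies
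\begin{equation}\label{rose}
\lambda_\Theta[g(T)](x)=\lambda_\Theta(x)\int g(L)\,\rho_x(\D L)\qquad\mbox{for a.e. }x .
\end{equation}

It is convenient to name the lower density condition of \cite[Theorem~2.104]{AFP}.

\begin{definition}
A measure $\eta\in\M$ \emph{controls} $S\in\F$ if $\eta(B_r(y))\ge r^n$ for all $y\in S$ and $r\in(0,1)$.
\end{definition}

In this case $\mu_S\le b_n\eta$ by \cite[Theorem~2.56]{AFP}. After a change of normalization, the weak approximation result \cite[Theorem~4]{AKV} reads as follows.

\begin{theorem}\label{AKVthm}
Let $\Theta$ be a rectifiable random set. Suppose that for each compact $W$ there is a random variable $Y$ with $\E[Y]<\infty$ such that, almost surely, $\Theta\cap W$ is controlled by some measure $\eta\ll\h^n$ with $\eta(\R^d)\le Y$. If $\Theta$ is absolutely continuous in mean, then
\begin{equation}\label{weak}
\lim_{r\da0}\int_A\frac{\pr(x\in\Theta_{\oplus r})}{b_kr^k}\,\D x=\int_A\lambda_\Theta(x)\,\D x
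\end{equation}
for all bounded Borel sets $A$ with $\h^d(\partial A)=0$.
\end{theorem}

A \emph{germ-grain model} is a set
\begin{equation}\label{gg}
\Theta=\bigcup_{(y_i,s_i)\in\Phi}(y_i+Z_0(s_i)).
\end{equation}
Here $\Phi$ is a point process in $\R^d\times{\bf K}$ with intensity measure $f(y,s)\,\D y\,Q(\D s)$, and $Q$ is a probability measure on the mark space $\bf K$. The grain $Z_0(s)$ depends measurably on $s$, contains the origin, and is a countably $\h^n$-rectifiable compact set of finite $\h^n$-measure. If $\Phi$ is Poisson and $f$ does not depend on $s$, then $\Theta$ is the \emph{Boolean model} with intensity $f$ and typical grain $Z_0$, and
\begin{equation}\label{poisson}
\pr(x\in\Theta_{\oplus r})=1-e^{-I_rf(x)},\qquad I_rf(x):=\E_Q\int_{(Z_0)_{\oplus r}}f(x-z)\,\D z .
\end{equation}

By Campbell's formula and Fubini's theorem, $\E[\sum_i\mu_{y_i+Z_0(s_i)}]$ has the density
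\begin{equation}\label{lambdaf}
\lambda_f(x):=\int_{\bf K}\int_{Z_0(s)}f(x-z,s)\,\h^n(\D z)\,Q(\D s).
\end{equation}
Hence $\E[\mu_\Theta]\ll\h^d$, and $\lambda_\Theta=\lambda_f$ a.e.\ if distinct grains meet in $\h^n$-negligible sets. They do so whenever the second factorial moment measure of $\Phi$ has a density with respect to $\D y\,\D y'\,Q_2(\D(s,s'))$ for some probability measure $Q_2$, because
$\int\h^n((y+Z_0(s))\cap(y'+Z_0(s')))\,\D y=0$ (see \cite[Lemma~3 and Proposition~5]{V14}). This includes all Poisson processes.

\section{A generalization of the Lebesgue differentiation theorem}\label{secdiff}

The main result of this section computes the mean of a local functional of $\Theta$ at a fixed point $x$ from its behavior at typical points $y$ of $\Theta$.

\begin{theorem}\label{diff}
Let $\Theta$ be a rectifiable random set, and let $\eta\ge\mu_\Theta$ be a random measure with $\E[\eta]\in\M$. Let $\eta^s$ be the singular part of $\eta$ with respect to $\mu_\Theta$, and assume that almost surely
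\begin{equation}\label{sing}
\theta_*(\eta,y)=\infty\qquad\mbox{for $\eta^s$-a.e. }y\in\Theta .
\end{equation}
Let $u_r(x)$, $0<r<1$, $x\in\R^d$, be random variables with values in $[-1,1]$ which depend continuously on $(r,x)$. Assume that there are constants $R,c>0$ such that almost surely
\begin{itemize}
\item[a)] if $u_r(x)\ne0$, then $x\in\Theta_{\oplus Rr}$ and $\eta(B_{Rr}(x))\ge cr^n$;
\item[b)] for $\mu_\Theta$-a.e.~$y$, the functions $z\mapsto u_r(y+rz)$ converge locally uniformly, as $r\da0$, to a function $v_y$ invariant under translations by $T_y$.
\end{itemize}
Then $h(y):=\int_{T_y^\perp}v_y\,\D\h^k$ is bounded, and
$$\lim_{r\da0}r^{-k}\,\E[u_r(x)]=\lambda_\Theta[h](x)\qquad\mbox{for a.e. }x .$$
\end{theorem}

\begin{remark}{\rm
We set $h=0$ on the negligible set of exceptional pairs $(\omega,y)$. Condition \eqref{sing} is void if $\eta\ll\h^n$, and in particular if $\eta=\mu_\Theta$. We allow singular measures because the constraint $\eta\ll\h^n$ is not closed in $\M$, and we shall have to choose $\eta$ measurably.}
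\end{remark}

We need two lemmas. The first extends \eqref{leb} to kernels which vary with the scale and with a parameter. It is an analogue for differentiation of Maker's ergodic theorem for sequences of functions \cite{Mak}.

\begin{lemma}\label{moving}
Let $(X,m)$ be a measure space, and let $\pi:X\to\R^d$ be a measurable map whose image measure $\pi_\#m$ is Radon. Let $w_r(\xi,z)$, $0<r<1$, be measurable in $\xi\in X$ and continuous in $(r,z)$, with $|w_r(\xi,z)|\le C\1_{B_R}(z)$. Assume that for $m$-a.e.~$\xi$ the functions $w_r(\xi,\cdot)$ converge uniformly to some $w(\xi,\cdot)$ as $r\da0$, and put $\bar w(\xi):=\int w(\xi,z)\,\D z$. Then for a.e.~$x$, as $r\da0$,
$$J_r(x):=\frac1{r^d}\int_Xw_r\Big(\xi,\frac{x-\pi(\xi)}r\Big)m(\D\xi)\ \longrightarrow\ D(\pi_\#(\bar wm))(x).$$
\end{lemma}

\begin{proof}
We may assume convergence for every $\xi$. For bounded measurable $q$ write $D[q]:=D(\pi_\#(qm))$. Up to null sets, this operation is linear and monotone.

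Fix $\eps>0$, and let $\{g_j\}$ be a sequence which is uniformly dense in the space of continuous functions vanishing outside $B_R$. Partition $X$ into measurable sets $X_j$ such that $\|w(\xi,\cdot)-g_j\|_\infty<\eps$ on $X_j$. For integers $l\ge1$ put
$$X_{j,l}:=\{\xi\in X_j:\|w_r(\xi,\cdot)-g_j\|_\infty\le\eps\ \ \forall r<1/l\},\qquad U_l:=X\setminus\bigcup_{j\le l}X_{j,l}.$$
These sets are measurable by continuity in $(r,z)$, and $U_l\da\emptyset$. The functions $D[\1_{U_l}]$ decrease a.e., and for each ball $B$ we have $\int_BD[\1_{U_l}]\,\D x\le m(U_l\cap\pi^{-1}(B))\to0$. Hence $D[\1_{U_l}]\to0$ a.e.

Put $q_l:=\sum_{j\le l}\1_{X_{j,l}}\int g_j$ and $e_l:=\eps+C\1_{U_l}$. For $r<1/l$,
$$\Big|J_r(x)-\sum_{j\le l}\frac1{r^d}\int_{X_{j,l}}g_j\Big(\frac{x-\pi(\xi)}r\Big)m(\D\xi)\Big|\le\frac1{r^d}\int_{\pi^{-1}(B_{Rr}(x))}e_l\,\D m .$$
By \eqref{leb}, for a.e.~$x$ the finite sum tends to $D[q_l](x)$ and the right side tends to $b_dR^dD[e_l](x)$. We also have $|\bar w-q_l|\le b_dR^de_l$. Therefore, for a.e.~$x$,
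$$\limsup_{r\da0}|J_r(x)-D[\bar w](x)|\le2b_dR^d\big(\eps D[1](x)+CD[\1_{U_l}](x)\big).$$
Let $l\to\infty$, and then let $\eps\da0$ along a sequence.
\end{proof}

The second lemma is a standard blow-up statement.

\begin{lemma}\label{blow}
Let $S\in\F$ be countably $\h^n$-rectifiable. Let $\eta\in\M$ satisfy $\eta\ge\mu_S$, with Lebesgue decomposition $\eta=\beta\mu_S+\eta^s$. Then for $\mu_S$-a.e.~$y$ we have $1\le\beta(y)<\infty$ and $\eta^{y,r}\to\beta(y)\mu_{T_y}$ in $\M$. If $\eta$ controls $S$, then also $S^{y,r}\to T_y$ in $\F$ for $\mu_S$-a.e.~$y$.
\end{lemma}

\begin{proof}
By the Besicovitch differentiation theorem and \eqref{tan}, for $\mu_S$-a.e.~$y$
$$\int_{B_r(y)}|\beta-\beta(y)|\,\D\mu_S+\eta^s(B_r(y))=o(\mu_S(B_r(y)))=o(r^n).$$
Together with \eqref{tan}, this gives the first assertion. Fix such a point $y$. By \eqref{tan}, an open set meeting $T_y$ meets $S^{y,r}$ for all small $r$. Conversely, suppose that $r_j\da0$, $z_j\in S^{y,r_j}$ and $z_j\to z\notin T_y$. Choose $t>0$ with $B_{2t}(z)\cap T_y=\emptyset$. If $\eta$ controls $S$, then for large $j$
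$$t^n\le\eta^{y,r_j}(B_t(z_j))\le\eta^{y,r_j}(B_{2t}(z)).$$
The right side tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}]
Let $\phi(z):=\min\{1,(R+1-|z|)^+\}$, and define
$$a_r(x):=\frac1{r^n}\int\phi\Big(\frac{x-y}r\Big)\eta(\D y),\qquad
w_r(\omega,y,z):=\frac{\phi(z)\,u_r(y+rz)}{\max\{a_r(y+rz),c\}} .$$
By a), $a_r(x)\ge c$ whenever $u_r(x)\neq0$. This gives the identity
\begin{equation}\label{identity}
\frac{u_r(x)}{r^k}=\frac1{r^d}\int w_r\Big(\omega,y,\frac{x-y}r\Big)\eta(\D y).
\end{equation}
We shall apply Lemma~\ref{moving} with $X=\Omega\times\R^d$, $m(\D(\omega,y))=\eta_\omega(\D y)\pr(\D\omega)$ and $\pi(\omega,y)=y$, so that $\pi_\#m=\E[\eta]$. The kernel $w_r$ is measurable in $(\omega,y)$, continuous in $(r,z)$, and satisfies $|w_r|\le c^{-1}\1_{B_{R+1}}(z)$. The set of $(\omega,y)$ at which it converges uniformly is measurable. So we may fix $\omega$ outside a null set and check convergence for $\eta$-a.e.~$y$. There are three cases.

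(1) Let $y\notin\Theta$. As $\Theta$ is closed, a) gives $w_r(\omega,y,\cdot)\equiv0$ for small $r$.

(2) Let $\theta_*(\eta,y)=\infty$, and fix $\eps>0$. If $\phi(z)\le2\eps$, then $|w_r(\omega,y,z)|\le2\eps/c$. If $\phi(z)>2\eps$, then, since $\phi$ is $1$-Lipschitz,
$$a_r(y+rz)\ge\eps\,r^{-n}\eta(B_{\eps r}(y)),$$
and the right side tends to $\infty$ independently of $z$. Hence $w_r(\omega,y,\cdot)\to0$ uniformly.

(3) Let $y$ satisfy b) and the first assertion of Lemma~\ref{blow}. Then, locally uniformly in $z$,
$$a_r(y+rz)=\int\phi(z-t)\,\eta^{y,r}(\D t)\ \longrightarrow\ a(z):=\beta(y)\int_{T_y}\phi(z+t)\,\h^n(\D t).$$
So $w_r(\omega,y,\cdot)$ converges uniformly to $\phi v_y/\max\{a,c\}$. If $v_y(z)\neq0$, then $u_r(y+rz)\ne0$ for small $r$, and therefore $a(z)\ge c$. In particular $\dist(z,T_y)\le R+1$, which shows that $|h(y)|\le b_k(R+1)^k$. Both $a$ and $v_y$ are invariant under $T_y$, so Fubini's theorem gives
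$$\bar w(\omega,y)=\int_{T_y^\perp}\frac{v_y(z)}{\max\{a(z),c\}}\cdot\frac{a(z)}{\beta(y)}\,\h^k(\D z)=\frac{h(y)}{\beta(y)} .$$

By \eqref{sing}, cases (1) and (2) cover $\eta^s$-a.e.~$y$, while case (3) covers $\mu_\Theta$-a.e.~$y$. Thus Lemma~\ref{moving} applies, and almost surely $\bar w\eta=\bar w\beta\mu_\Theta=h\mu_\Theta$. Taking expectations in \eqref{identity} completes the proof.
\end{proof}

\section{Mean density of inhomogeneous random closed sets}\label{secmain}

Let $\mathcal C_j$ be the space of continuous functions $\Psi:\F\to\R$ which vanish on all sets missing $B_j$, and let $\mathcal C:=\bigcup_{j\ge1}\mathcal C_j$. For a rectifiable random set $\Theta$ and $x\in\R^d$, define a measure $\tau_x$ on $\F$ by
$$\int\Psi\,\D\tau_x:=\lambda_\Theta(x)\int_{G(d,n)}\int_{L^\perp}\Psi(L+z)\,\h^k(\D z)\,\rho_x(\D L).$$
It is the intensity measure of a stationary process of $n$-flats with intensity $\lambda_\Theta(x)$ and directional distribution $\rho_x$.

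\vspace{2mm}\noindent{\bf Assumptions:} $\Theta$ is a rectifiable random set with the following two properties.\\[1mm]
{\bf (H1)} For each compact $W$ there is a random variable $Y$ with $\E[Y]<\infty$ such that, almost surely, $\Theta\cap W$ is controlled by some measure of total mass at most $Y$.\\[1mm]
{\bf (H2)} Almost surely, every $\h^n$-negligible Borel subset of $\Theta$ is $\pk^n$-negligible.

\begin{theorem}[Main result]\label{main}
Let $\Theta$ be a rectifiable random set. The following statements hold for all $x$ outside one $\h^d$-negligible set.
\begin{itemize}
\item[i)] For every $t\in(0,1)$,
\begin{equation}\label{thresh}
\lim_{r\da0}\frac{\pr\big(\h^n(\Theta\cap B_r(x))\ge b_n(tr)^n\big)}{b_kr^k}=(1-t^2)^{k/2}\lambda_\Theta(x).
\end{equation}
Consequently
\begin{equation}\label{lower}
\liminf_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_kr^k}\ge\lambda_\Theta(x).
\end{equation}
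\item[ii)] If $\Theta$ satisfies the Assumptions, then for every $\Psi\in\mathcal C$
\begin{equation}\label{law}
\lim_{r\da0}\frac1{r^k}\,\E\Big[\Psi\Big(\frac{\Theta-x}r\Big)\Big]=\int\Psi\,\D\tau_x ,
\end{equation}
and for every convex body $K$
\begin{equation}\label{cap}
\lim_{r\da0}\frac{\pr(\Theta\cap(x+rK)\neq\emptyset)}{r^k}=\lambda_\Theta(x)\int_{G(d,n)}\h^k(K|L^\perp)\,\rho_x(\D L).
\end{equation}
In particular, taking $K=B_1$, formula \eqref{point} holds.
\end{itemize}
\end{theorem}

Some comments on the Assumptions may help to place the theorem.
\begin{itemize}
\item They follow from the hypotheses of Theorem~\ref{AKVthm}. This is clear for (H1). If $\eta\ll\h^n$ controls $\Theta\cap W$, then \eqref{pack2} gives $\pk^n(A)\le2^n\eta(A)=0$ for each $\h^n$-negligible Borel set $A\subset\Theta\cap W$, and (H2) follows. Hence \emph{limit and integral in \eqref{weak} can be exchanged whenever Theorem~\ref{AKVthm} applies}, which answers the question in \cite[Remark~8]{AKV}.
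\item Absolute continuity in mean is not required. The singular part of $\E[\mu_\Theta]$ does not affect the limits at a.e.~$x$.
\item The measure in (H1) need not be absolutely continuous with respect to $\h^n$, and need not depend measurably on $\omega$. The next lemma provides a measurable choice.
\end{itemize}

\begin{lemma}\label{select}
Under the Assumptions there is a random measure $\eta\ge\mu_\Theta$ with $\E[\eta]\in\M$ which almost surely controls $\Theta$ and satisfies \eqref{sing}.
\end{lemma}

\begin{proof}
The set of pairs $(S,\nu)$ such that $\nu$ controls $S$ is closed in $\F\times\M$. Indeed, let $(S_j,\nu_j)$ be such pairs converging to $(S,\nu)$, let $y\in S$ and $0<t<r<1$, and take $y_j\in S_j$ with $y_j\to y$. Then
$$\nu(B_r(y))\ge\limsup_j\nu_j(B_r(y))\ge\limsup_j\nu_j(B_t(y_j))\ge t^n,$$
and we let $t\uparrow r$.

Let $W_i$ be the closed unit cubes of the integer lattice, and let $Y_i$ be given by (H1). The set
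$$\{(\omega,\nu)\in\Omega\times\M:\ \nu\mbox{ controls }\Theta(\omega)\cap W_i,\ \nu(\R^d)\le Y_i(\omega)\}$$
is product measurable, and almost all of its $\omega$-sections are nonempty. A product measurable subset of the product of a complete probability space and a Polish space, with nonempty sections, has a measurable selection \cite[Theorem~III.22]{CV}. Let $\eta_i$ be such a selection, restricted to $(W_i)_{\oplus1}$. It still controls $\Theta\cap W_i$. Then $\eta:=\mu_\Theta+\sum_i\eta_i$ controls $\Theta$, and $\E[\eta]\in\M$.

The restriction of $\eta^s$ to $\Theta$ is carried by a Borel set $A\subset\Theta$ with $\h^n(A)=0$. By (H2), $\pk^n(A)=0$. By \eqref{pack1}, $\eta(\{y\in A:\theta_*(\eta,y)\le t\})=0$ for all $t<\infty$, which is \eqref{sing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) Fix $t$, and let $\eps>0$ satisfy $\eps<t<1-2\eps$. Choose continuous radial functions $\psi_\pm$ on $\R^d$ and continuous nondecreasing functions $g_\pm$ on $\R$ with
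$$\1_{B_{1-\eps}}\le\psi_-\le\1_{B_1}\le\psi_+\le\1_{B_{1+\eps}},$$
$$\1_{[b_n(t+\eps)^n,\infty)}\le g_-\le\1_{[b_nt^n,\infty)}\le g_+\le\1_{[b_n(t-\eps)^n,\infty)} .$$
The indicator of the event in \eqref{thresh} lies between the two variables
$$u^\pm_r(x):=g_\pm\Big(\int\psi_\pm\,\D(\mu_\Theta)^{x,r}\Big).$$
We apply Theorem~\ref{diff} to them with $\eta=\mu_\Theta$. Condition a) holds with $R=2$ and $c=b_n(t-\eps)^n$. By \eqref{tan}, condition b) holds with
$$v_y^\pm(z)=g_\pm\Big(\int_{T_y}\psi_\pm(p-z)\,\h^n(\D p)\Big).$$
As $\psi_\pm$ are radial, the corresponding functions $h^\pm$ are deterministic constants. For $z\in T_y^\perp$ with $|z|\le s$ we have $\h^n(T_y\cap B_s(z))=b_n(s^2-|z|^2)^{n/2}$. Hence
$$h^-\ge b_k\big((1-\eps)^2-(t+\eps)^2\big)^{k/2},\qquad h^+\le b_k\big((1+\eps)^2-(t-\eps)^2\big)^{k/2}.$$
Theorem~\ref{diff} gives $r^{-k}\E[u_r^\pm(x)]\to h^\pm\lambda_\Theta(x)$ for a.e.~$x$. Letting $\eps\da0$ along a sequence, we get \eqref{thresh} for all rational $t$ outside one null set. Monotonicity in $t$ extends it to all $t$. The event in \eqref{thresh} implies $x\in\Theta_{\oplus r}$, so \eqref{lower} follows as $t\da0$.

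ii) Let $\eta$ be as in Lemma~\ref{select}. Take $\Psi\in\mathcal C_j$ with $|\Psi|\le1$, and put $u_r(x):=\Psi(\Theta^{x,r})$, which is continuous in $(r,x)$. If $u_r(x)\ne0$, there is $y\in\Theta\cap B_{jr}(x)$, and so
$$\eta(B_{(j+1)r}(x))\ge\eta(B_r(y))\ge r^n .$$
Thus a) holds with $R=j+1$ and $c=1$. The map $(S,z)\mapsto\Psi(S-z)$ is continuous on $\F\times\R^d$. By Lemma~\ref{blow}, for $\mu_\Theta$-a.e.~$y$,
$$u_r(y+rz)=\Psi(\Theta^{y,r}-z)\ \longrightarrow\ \Psi(T_y-z)$$
locally uniformly in $z$, which is b). Theorem~\ref{diff} and \eqref{rose} now give \eqref{law} outside a null set depending on $\Psi$. By linearity the restriction $|\Psi|\le1$ can be dropped.

Each $\mathcal C_j$ is separable in the uniform norm. Discard the null sets belonging to a countable dense subset of each $\mathcal C_j$, and those belonging to the functions
$$\chi_j(S):=\min\{1,(j+1-\dist(0,S))^+\}\in\mathcal C_{j+1}.$$
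For $\Psi,\Psi'\in\mathcal C_j$ we have $|\Psi-\Psi'|\le\|\Psi-\Psi'\|_\infty\chi_j$, and $\int\chi_j\,\D\tau_x<\infty$. Hence at each remaining $x$, \eqref{law} holds for all $\Psi\in\mathcal C$.

Fix such an $x$ and a convex body $K$ with an interior point $p$. Put $K_t:=p+t(K-p)$ and $d_K(S):=\inf\{t\ge0:S\cap K_t\ne\emptyset\}$. The set $\{d_K\le t\}$ consists of the sets hitting $K_t$ and is closed. The set $\{d_K<t\}$ consists of the sets hitting the interior of $K_t$ and is open. So $d_K:\F\to[0,\infty]$ is continuous. Moreover
$$\tau_x(d_K\le t)=t^k\lambda_\Theta(x)\int\h^k(K|L^\perp)\,\rho_x(\D L).$$
Apply \eqref{law} to $g_\pm\circ d_K$, where now $g_\pm$ are continuous and
$\1_{[0,1-\eps]}\le g_-\le\1_{[0,1]}\le g_+\le\1_{[0,1+\eps]}$. Letting $\eps\da0$ gives \eqref{cap}.
\end{proof}

\begin{remark}{\rm
Part i) identifies the only obstruction to \eqref{point}. Let $\Theta$ be any rectifiable random set. Subtracting \eqref{thresh} and using \eqref{lower}, we see that for a.e.~$x$ the limit relation in \eqref{point} holds at $x$ if and only if
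$$\lim_{t\da0}\ \limsup_{r\da0}\ r^{-k}\,\pr\big(x\in\Theta_{\oplus r},\ \h^n(\Theta\cap B_r(x))<b_n(tr)^n\big)=0 .$$}
\end{remark}

For the models of \cite{V07,V10,V14} the theorem takes the following form.

\begin{corollary}[Germ-grain models]\label{corgg}
Let $\Theta$ be as in \eqref{gg}, with arbitrary dependence between the points of $\Phi$. Assume that $Z_0(s)$ is controlled by a measure $\eta_s\ll\h^n$ depending measurably on $s$, and that
\begin{equation}\label{ggcond}
\int_{\bf K}\int_{\R^d}\eta_s(W-y)f(y,s)\,\D y\,Q(\D s)<\infty\qquad\mbox{for all compact }W.
\end{equation}
Then $\Theta$ is absolutely continuous in mean and satisfies the Assumptions, so that \eqref{point}, \eqref{law} and \eqref{cap} hold. If distinct grains meet in $\h^n$-negligible sets, in particular if $\Phi$ is Poisson, then for a.e.~$x$
$$\lim_{r\da0}\frac{\pr(x\in\Theta_{\oplus r})}{b_kr^k}=\lambda_\Theta(x)=\int_{\bf K}\int_{x-Z_0(s)}f(y,s)\,\h^n(\D y)\,Q(\D s).$$
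\end{corollary}

\begin{proof}
Let $\eta:=\sum_i\eta_{s_i}(\cdot-y_i)$. By Campbell's formula, \eqref{ggcond} says that $\E[\eta]\in\M$. Each grain meeting $W$ contributes at least $1$ to $\eta(W_{\oplus1})$. So the union \eqref{gg} is almost surely locally finite, and hence closed and countably $\h^n$-rectifiable. The measure $\eta\ll\h^n$ controls $\Theta$. This gives $\E[\mu_\Theta]\le b_n\E[\eta]$, (H2), and (H1) with $Y=\eta(W_{\oplus1})$. We conclude by Theorem~\ref{main} and \eqref{lambdaf}.
\end{proof}

\begin{remark}{\rm
In \cite{V07,V14} it is assumed that $\gamma^{-1}\mu_{\widetilde Z_0(s)}$ controls $Z_0(s)$, for some $\gamma>0$ and closed sets $\widetilde Z_0(s)\supset Z_0(s)$. It is also assumed that $f(\cdot,s)\le\xi_W(s)$ on $W_{\oplus{\rm diam}Z_0(s)}$, with $\E_Q[\h^n(\widetilde Z_0)\xi_W]<\infty$ for each compact $W$. Let $\eta_s$ be the restriction of $\gamma^{-1}\mu_{\widetilde Z_0(s)}$ to $Z_0(s)_{\oplus1}$. Then the integral in \eqref{ggcond} is at most
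$\gamma^{-1}\h^d(W)\,\E_Q[\h^n(\widetilde Z_0)\xi_{W_{\oplus1}}]<\infty$.
Thus the continuity hypothesis in (A2) of \cite{V07,V14}, and the whole second order hypothesis (A3) of \cite{V14}, are not needed for \eqref{point}.

Local boundedness is not needed either. If the $\eta_s$ are carried by a fixed ball and $\E_Q[\eta_s(\R^d)]<\infty$, then \eqref{ggcond} holds for every locally integrable intensity $f=f(y)$.}
\end{remark}

For Boolean models with bounded intensity, the lower density condition can be replaced by a necessary and sufficient one.

\begin{corollary}[Boolean models with bounded intensity]\label{corbool}
Let $Z_0$ be a countably $\h^n$-rectifiable typical grain with $\E_Q[\h^n(Z_0)]<\infty$ and $\E_Q[\h^d((Z_0)_{\oplus1})]<\infty$. Formula \eqref{point} holds for the Boolean models with typical grain $Z_0$ and all bounded Borel intensities $f$ if and only if
\begin{equation}\label{mink}
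\lim_{r\da0}\frac{\E_Q[\h^d((Z_0)_{\oplus r})]}{b_kr^k}=\E_Q[\h^n(Z_0)].
\end{equation}
\end{corollary}

\begin{proof}
Let $0\le f\le M$. Since $\h^d((Z_0)_{\oplus R})\le C_R\,\h^d((Z_0)_{\oplus1})$, the union \eqref{gg} is locally finite. So $\Theta$ is a rectifiable random set with mean density $\lambda_f$. By dominated convergence, $I_rf\le M\E_Q[\h^d((Z_0)_{\oplus r})]\to0$. By \eqref{poisson} we may therefore replace $\pr(x\in\Theta_{\oplus r})$ with $I_rf(x)$ in \eqref{point} and \eqref{lower}. For $f\equiv1$, \eqref{point} becomes \eqref{mink}.

Conversely, assume \eqref{mink}. Applying \eqref{lower} to the intensities $f$ and $M-f$, we get a.e.
$$\liminf_{r\da0}\frac{I_rf}{b_kr^k}\ge\lambda_f,\qquad\liminf_{r\da0}\frac{I_r(M-f)}{b_kr^k}\ge M\E_Q[\h^n(Z_0)]-\lambda_f .$$
The sum of the two quotients tends to $M\E_Q[\h^n(Z_0)]$. Hence the first one tends to $\lambda_f$ a.e.
\end{proof}

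Matheron \cite[p.~50]{Mat} defined the \emph{specific area} of a random closed set $\Xi$ as
$$\sigma_\Xi(x):=\lim_{r\da0}\frac{\pr(x\in\Xi_{\oplus r}\setminus\Xi)}r ,$$
and left its existence open. For inhomogeneous sets it has been obtained, under regularity assumptions, for Boolean models \cite{V10,V10b} and one-grain random sets \cite{V14}. The weights $0,1,2$ below are those found in \cite{V09} for the outer Minkowski content of a deterministic set.

\begin{corollary}[The special case $n=d-1$]\label{corarea}
Let $\Xi$ be a random closed set whose boundary $\Theta=\partial\Xi$ satisfies the Assumptions with $n=d-1$. Almost surely, for $\mu_\Theta$-a.e.~$y$, the limit
$$\kappa(y):=2\lim_{r\da0}\frac{\h^d(B_r(y)\setminus\Xi)}{b_dr^d}$$
exists and belongs to $\{0,1,2\}$. For a.e.~$x$ the specific area exists, and $\sigma_\Xi(x)=\lambda_{\partial\Xi}[\kappa](x)$.
\end{corollary}

\begin{proof}
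Take $\eta$ from Lemma~\ref{select}. Let $y\in\Theta$ be such that $\Theta^{y,r}\to T_y$, and let $e$ be a unit normal to $T_y$. For each $\eps\in(0,1)$ there is $\delta>0$ such that the two cones
$$\{y+z:\ |z|<\delta,\ \pm z\cdot e>\eps|z|\}$$
miss $\partial\Xi$. Being connected, each of them lies in $\Xi$ or in its complement, and the alternative does not depend on $\eps$. So $\kappa(y)$ exists and is the number of cones lying in the complement. Moreover $\Xi^{y,r}\to H_y$ in $\F$, where $H_y$ is the union of $T_y$ and $2-\kappa(y)$ of the half-spaces it bounds.

Let $g:[0,\infty]\to[0,1]$ be continuous with support in $(0,2)$, and put $u_r(x):=g(\dist(x,\Xi)/r)$. If $u_r(x)\ne0$, then $\dist(x,\Theta)=\dist(x,\Xi)\le2r$. So condition a) of Theorem~\ref{diff} holds with $R=3$ and $c=1$. Condition b) holds with $v_y=g(\dist(\cdot,H_y))$. Hence
$$\lim_{r\da0}r^{-1}\E[g(\dist(x,\Xi)/r)]=\lambda_\Theta[\kappa](x)\int_0^\infty g(t)\,\D t\qquad\mbox{for a.e. }x .$$
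Use this with $\1_{[\eps,1-\eps]}\le g\le\1_{(0,1)}$ for a lower bound, and with $\1_{[\eps,1]}\le g\le\1_{(0,1+\eps)}$ for an upper bound. By \eqref{point}, the term missing from the upper bound satisfies
$$\pr(0<\dist(x,\Xi)<\eps r)\le\pr(x\in\Theta_{\oplus\eps r})=2\eps r\lambda_\Theta(x)+o(r).$$
Letting $\eps\da0$ along a sequence gives the assertion.
\end{proof}

The next two examples involve no condition on the law beyond a first moment.

\begin{example}[Random continua]{\rm
Let $n=1$, and let $\Theta$ be any random nonempty compact connected set with $\E[\h^1(\Theta)]<\infty$. It is countably $\h^1$-rectifiable \cite[Chapter~3]{F85}. If $y\in\Theta$ and $\Theta\not\subset B_r(y)$, the $1$-Lipschitz map $|\cdot-y|$ sends $\Theta\cap B_r(y)$ onto $[0,r]$, so $\mu_\Theta(B_r(y))\ge r$. Hence $\mu_\Theta+\delta_p$ controls $\Theta$ for any $p\in\Theta$, and (H1) holds with $Y=\h^1(\Theta)+1$. Condition (H2) is trivial for a single point, and otherwise follows from \eqref{pack2} with $\nu=\mu_\Theta$. So \eqref{point} holds for every random continuum of finite mean length.}
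\end{example}

\begin{example}[Flat processes]{\rm
Let $\Theta$ be the union of a process of $n$-flats with locally finite intensity measure. Then $\Theta$ is a rectifiable random set controlled by $b_n^{-1}\mu_\Theta$, so the Assumptions hold. This is the example which motivated the conjecture at the end of \cite{V07}.}
\end{example}

We close the section by showing that the integrability of $Y$ in (H1) cannot be replaced by any sublinear moment. The same construction shows that Corollary~\ref{corbool} extends to no intensity which is not locally essentially bounded.

\begin{proposition}\label{sharp}
Let $f\ge0$ be locally integrable and essentially unbounded on some ball. Let $\zeta:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\zeta(t)/t\to0$ as $t\to\infty$. There is a countably $\h^n$-rectifiable typical grain $Z_0$, contained in a fixed ball and satisfying \eqref{mink}, such that the Boolean model $\Theta$ with intensity $f$ has the following properties:
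\begin{itemize}
\item[i)] it satisfies the hypotheses of Theorem~\ref{AKVthm}, with $\E[\zeta(Y)]<\infty$ in place of $\E[Y]<\infty$;
\item[ii)] \eqref{weak} holds for every bounded Borel set $A$;
\item[iii)] $\limsup_{r\da0}r^{-k}\pr(x\in\Theta_{\oplus r})=\infty$ for every $x\in[0,1]^d$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Lebesgue differentiation theorem, for each integer $l\ge1$ there is a closed cube $V_l$, of side at most $1/2$ and centered in a fixed ball, on which the mean of $f$ is at least $2^dl^2$. Let $V_l'$ be the concentric cube of double side. For $p\in[0,1]^d$, the cube $A=p-V_l'$ satisfies $x-A\supset V_l$ for all $x$ in a neighborhood of $p$. Finitely many of these neighborhoods cover $[0,1]^d$. List the corresponding cubes for $l=1,2,\dots$, and let $t_j$ be the value of $l$ for the $j$-th cube. We obtain cubes $A_j$, $j\ge1$, of sides $\ell_j\le1$ and contained in a fixed ball, such that $t_j\to\infty$ and each $x\in[0,1]^d$ satisfies
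\begin{equation}\label{often}
\int_{A_j}f(x-z)\,\D z\ge t_j^2\ell_j^d\qquad\mbox{for infinitely many }j .
\end{equation}

Divide $A_j$ into $m_j^d$ equal cubes, and let $G_j$ be the set of their centers. Put
$$r_j:=\frac{\sqrt d\,\ell_j}{m_j},\qquad p_j:=\frac{r_j^k}{t_j\ell_j^d},$$
so that $A_j\subset(G_j)_{\oplus r_j}$. Let $\Delta$ be a closed unit $n$-disc centered at the origin. Below, $C$ denotes constants depending only on $d$. The set $G_j$ lies in a union $P_j$ of $m_j^k$ parallel $n$-flats. Hence $\Delta\cup G_j$ is controlled by the measure $b_n^{-1}(\mu_{2\Delta}+\mu_{P_j\cap(A_j)_{\oplus1}})\ll\h^n$, whose mass is at most $Cm_j^k$. Since $p_jm_j^k$ does not depend on $m_j$, we can choose the $m_j$ inductively so large that
$$r_{j+1}\le r_j/2,\qquad p_j\le2^{-j},\qquad p_j\,\zeta(Cm_j^k)\le2^{-j}.$$
Let $Z_0=\Delta\cup G_j$ with probability $p_j$, and $Z_0=\Delta$ with the remaining probability.

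The grains are uniformly bounded. So $\Theta$ is a rectifiable random set, absolutely continuous in mean, with $\lambda_\Theta(x)=\int_\Delta f(x-z)\,\h^n(\D z)$. Given $W$, let $Y$ be the total mass of the controlling measures of the grains meeting $W$. Their germs lie in a bounded set, and $\zeta$ is subadditive. Campbell's formula then gives $\E[\zeta(Y)]<\infty$, which proves i).

Next,
$$\h^d((G_j)_{\oplus r})\le\min\{b_dm_j^dr^d,(\ell_j+2r)^d\}\le C\ell_j^d\min\{(r/r_j)^d,1\}+Cr^d,$$
and therefore
\begin{equation}\label{dust}
\frac1{r^k}\sum_jp_j\h^d((G_j)_{\oplus r})\le C\sum_j\frac1{t_j}\min\Big\{\Big(\frac r{r_j}\Big)^n,\Big(\frac{r_j}r\Big)^k\Big\}+Cr^n .
\end{equation}
Each minimum tends to $0$ with $r$. The sum of the minima is bounded uniformly in $r$, because $r_{j+1}\le r_j/2$. As $t_j\to\infty$, the right side of \eqref{dust} tends to $0$. It follows that for every continuous $H:\R^d\to\R$
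$$\lim_{r\da0}\frac1{b_kr^k}\,\E_Q\int_{(Z_0)_{\oplus r}}H(z)\,\D z=\int_\Delta H\,\D\h^n .$$
The choice $H\equiv1$ gives \eqref{mink}. The choice $H(z)=\int_Af(x-z)\,\D x$ gives $\int_AI_rf/(b_kr^k)\,\D x\to\int_A\lambda_\Theta\,\D x$. Since $\pr(x\in\Theta_{\oplus r})\le I_rf(x)$, this is the upper bound in \eqref{weak}. The lower bound follows from \eqref{lower} and Fatou's lemma, and ii) is proved.

Finally, for $x$ and $j$ as in \eqref{often} we have $I_{r_j}f(x)\ge p_jt_j^2\ell_j^d=t_jr_j^k$. By \eqref{poisson},
$$r_j^{-k}\,\pr(x\in\Theta_{\oplus r_j})\ge\tfrac12\min\{r_j^{-k},t_j\},$$
and the right side tends to $\infty$. This proves iii).
\end{proof}

\section{On the estimation of the mean density}\label{secest}

Let $\Theta_1,\Theta_2,\dots$ be independent copies of a rectifiable random set $\Theta$, and let $R_N\to0$ be positive numbers. The estimator introduced in \cite{V07,V10} is
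$$\widehat\lambda^N_\Theta(x):=\frac{{\rm card}\{i\le N:\Theta_i\cap B_{R_N}(x)\ne\emptyset\}}{Nb_kR_N^k}.$$
Formula \eqref{thresh} suggests a variant which ignores very small intersections. For fixed $t\in(0,1)$ let
$$\widehat\lambda^{N,t}_\Theta(x):=\frac{{\rm card}\{i\le N:\h^n(\Theta_i\cap B_{R_N}(x))\ge b_n(tR_N)^n\}}{Nb_k(1-t^2)^{k/2}R_N^k}.$$

\begin{proposition}\label{est}
For a.e.~$x$ the following statements hold.
\begin{itemize}
\item[i)] If $NR_N^k\to\infty$, then $\widehat\lambda^{N,t}_\Theta(x)\to\lambda_\Theta(x)$ in mean square.
\item[ii)] If $\Theta$ satisfies the Assumptions and $NR_N^k\to\infty$, then $\widehat\lambda^N_\Theta(x)\to\lambda_\Theta(x)$ in mean square. If also $\lambda_\Theta(x)>0$, then
$$\sqrt{Nb_kR_N^k}\,\big(\widehat\lambda^N_\Theta(x)-\E[\widehat\lambda^N_\Theta(x)]\big)$$
converges in law to a centered normal variable with variance $\lambda_\Theta(x)$.
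\item[iii)] If $\Theta$ satisfies the Assumptions and $NR_N^k\to a\in(0,\infty)$, then the nonempty sets among $(\Theta_i-x)/R_N$, $i\le N$, converge in law, as a point process in $\F\setminus\{\emptyset\}$, to the stationary Poisson process of $n$-flats with intensity measure $a\tau_x$.
\end{itemize}
\end{proposition}

\begin{proof}
Each estimator has the form $S_N/(Nc_N)$, where $S_N$ is binomial with parameters $N$ and $q_N$, and $c_N$ is a constant multiple of $R_N^k$. By Theorem~\ref{main}, $q_N/c_N\to\lambda_\Theta(x)$. So the mean tends to $\lambda_\Theta(x)$, and the variance is at most $(q_N/c_N)/(Nc_N)\to0$. If $\lambda_\Theta(x)>0$, then $Nq_N(1-q_N)\sim Nc_N\lambda_\Theta(x)\to\infty$, and the central limit theorem for binomial variables applies. This proves i) and ii).

For iii), note that $\mathcal C$ is the space of continuous functions with compact support in $\F\setminus\{\emptyset\}$. If $0\le\Psi\in\mathcal C$, then $1-e^{-\Psi}\in\mathcal C$, and \eqref{law} gives
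$$\E\Big[e^{-\sum_{i\le N}\Psi(\Theta_i^{x,R_N})}\Big]=\Big(1-\E\big[1-e^{-\Psi(\Theta^{x,R_N})}\big]\Big)^N\longrightarrow\exp\Big(-a\int(1-e^{-\Psi})\,\D\tau_x\Big).$$
The limit is the Laplace functional of the stated Poisson process.
\end{proof}

Consistency and asymptotic normality of $\widehat\lambda_\Theta^N$ were known for regular germ-grain models \cite{V14,CMV}. The binomial argument is standard, and what is new in ii) is the class of random sets covered. We obtain no rate for the bias. Rates and optimal choices of $R_N$ are studied under additional regularity in \cite{CCV}.

\end{document}
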